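\documentclass[numbers=withendperiod]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,float}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{\textsc{Example}}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\DZ}{\mathscr{Z}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
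\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Symp}{\mathrm{Sp}}
\renewcommand{\arraystretch}{1.25}

\title{Invertible loop group representations and the centres of String 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every compact connected Lie group $G$ and every positive-definite level $k$, we compute the braided 2-group of invertible positive energy representations of the loop group $LG$. Weis stated that it is the Drinfel'd centre of the String 2-group $G_k$ whenever $G$ is semisimple with no factor $E_8$ at level 2. We show that this fails for $\SO(3)$ and for infinitely many other groups, and replace it by a necessary and sufficient condition which does not assume semisimplicity. Apart from $E_8$ at level 2, the additional invertible representations come from a short list of conformal embeddings and from a binary code attached to $(G,k)$.
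\end{abstract}

\tableofcontents

\addsec{Introduction}

A compact connected Lie group $G$ and a positive-definite class $k\in H^4(\B G,\IZ)$ determine two braided 2-groups. One is the Drinfel'd centre $\DZ G_k$ of the String 2-group. The other is $(\Rep^kLG)^\times$, the invertible part of the category of positive energy representations of the loop group. Weis~\cite{Wei22} computed the first, and stated that it agrees with the second if $G$ is semisimple and has no factor $E_8$ at level 2. In this note we compute the second for every pair $(G,k)$. The comparison turns out to need correcting when $G$ is not simply-connected, and we determine exactly when it holds.

We describe the two sides first, and then state the results.

\subsection*{The String 2-group and its centre}

The String 2-group $G_k$ is the smooth central extension of $G$ by $[\ast/U(1)]$ with class $k$~\cite{SP11}. Write $G=\tilde G/Z$, where $\tilde G=T\times\prod_iG_i$ is the product of a torus and simple simply-connected groups, and $Z$ is finite and central. The level is an invariant inner product $\langle\cdot,\cdot\rangle$ on the Lie algebra. On $G_i$ it is $k_i$ times the basic inner product, for an integer $k_i\geq1$. Numerical levels always refer to these integers, so the lowest level of $\SO(3)$ is $4$.

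Let $\Pi\subset\mathfrak t=\mathrm{Lie}(T)$ be the cocharacter lattice and $\Pi^\ast\subset\mathfrak t$ its dual. With the convention $\exp(t)=e^{2\pi\ii t}$, put
\[
P=\Pi^\ast/\Pi\times\prod_iZ(G_i),\qquad
q(x)=\exp\tfrac12\langle\bar x,\bar x\rangle,\qquad
b(x,y)=\frac{q(x+y)}{q(x)q(y)},
\]
where $\bar x$ is a lift of $x$ to a Cartan subalgebra. We write $P$ additively, and use $\perp$ for orthogonal complements with respect to $b$. The group $Z$ lies in $P$ and is \emph{isotropic}: $q|_Z=1$.

A braided 2-group with $\pi_1=U(1)$ and finite $\pi_0$ is determined by the quadratic form of self-braidings on $\pi_0$~\cite{JS93}. In these terms, Weis's computation says that the maximal compact sub-2-group of $\DZ G_k$ is
\[
\DZ^cG_k=(Z^\perp/Z,\,q).
\]
It is all of $\DZ G_k$ when $G$ is semisimple. In general it has the vector space $\mathfrak t$ as a complement.

\subsection*{Invertible representations}

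As in~\cite{Wei22}, we take $\Rep^kLG$ to be the category of modules of the vertex operator algebra $V_{G,k}$ of~\cite{Hen17}, and keep only unitary morphisms in $(\Rep^kLG)^\times$. This algebra is the simple current extension of $V_{\tilde G,k}$ by $Z$. Induction gives a fully faithful braided functor
\[
\Phi:\DZ^cG_k\longrightarrow(\Rep^kLG)^\times.
\]
For simply-connected $G$, a theorem of Fuchs~\cite{Fuc91} shows that $\Phi$ is an equivalence unless $E_8$ occurs at level 2. The extension to semisimple groups in~\cite[Thm 5.12]{Wei22} assumes that an invertible $V_{G,k}$-module is a sum of invertible $V_{\tilde G,k}$-modules. This need not be so. At level 4, the spin one representation of $L\SU(2)$ has quantum dimension 2, and it carries two invertible module structures over $V_{\SO(3),4}\cong V_{\SU(3),1}$. Hence
\[
\pi_0(\Rep^4L\SO(3))^\times=\IZ/3,\qquad\text{whereas}\qquad\pi_0\DZ\SO(3)_4=0.
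\]
The computation of $\DZ G_k$ in~\cite{Wei22} is not affected.

The splitting of fixed points in a simple current extension is described by Fuchs, Schellekens and Schweigert~\cite{FSS96}, and categorically by M\"uger~\cite{Mug00}. For simple Lie algebras, fusion subcategories were studied by Sawin~\cite{Saw06} before extension and by Schopieray~\cite{Sch18} after it; we borrow from this work the idea of testing an object against a dominant root. The conformal embeddings that we use are classical~\cite{SW86}. For extensions of tensor powers of the Ising model by a binary code, Lam and Yamauchi~\cite[Cor 4.18, Rem 4.19]{LY08} determined the invertible modules and their duals. Condition~\eqref{eq:D1} below and the relation in Theorem~\ref{thm:presentation} generalise their results. Our contribution is the complete answer for arbitrary $(G,k)$, where $Z$ may link any number of factors of different types.

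\subsection*{Statement of Results}

The first source of additional invertible representations is the list of homomorphisms $G_i\to\hat G_i$ in Table~\ref{tab:embeddings}. Each pulls level 1 back to level $k_i$. We call $(G,k)$ \emph{saturated} if $Z$ contains the kernel $K$ of none of them. Here $\Symp(4)$ has rank four, and $v$ generates the kernel of $\Spin(N)\to\SO(N)$. We include $\Spin(5)=\Symp(2)$ and $\Spin(6)=\SU(4)$. For $\Spin(8)$, all three central subgroups of order two count as kernels, by triality.

\begin{table}[H]
\centering
\begin{tabular}{l|c|l|l}
$G_i$ & $k_i$ & $\hat G_i$ & $K$\\ \hline
$\SU(2)=\Spin(3)$ & 4 & $\SU(3)$ & $\IZ/2$\\
$\Spin(N)$, $N\geq5$ & 2 & $\SU(N)$ & $\IZ/2\langle v\rangle$\\
$\SU(3)$ & 3 & $\Spin(8)$ & $\IZ/3$\\
$\Symp(4)$ & 1 & $E_6$ & $\IZ/2$
\end{tabular}
\caption{The factors that can be enlarged.}
\label{tab:embeddings}
\end{table}

The second source is the list of factors in Table~\ref{tab:TY}. Each has a representation $\sigma_i$, of conformal weight $h_i$, whose square is the sum of all the invertible representations. We call them \emph{Tambara--Yamagami factors}, after~\cite{TY98}. The table also defines a function $\kappa$ on $Z(G_i)$, with $\kappa(0)=1$.

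\begin{table}[H]
\centering
\begin{tabular}{l|c|c|c|c|l}
$G_i$ & $k_i$ & $Z(G_i)$ & $\sigma_i$ & $h_i$ & $\kappa$\\ \hline
$\SU(2)$ & 2 & $\{0,v\}$ & $\IC^2$ & $3/16$ & $\kappa(v)=-\ii$\\
$\Spin(N)$, $N\geq5$ odd & 1 & $\{0,v\}$ & spinor & $N/16$ & $\kappa(v)=\ii^N$\\
$E_7$ & 2 & $\{0,v\}$ & $\mathbf{912}$ & $21/16$ & $\kappa(v)=\ii$\\
$\Spin(4m)$, $m\geq2$ & 2 & $\{0,v,s,s'\}$ & $\bigwedge^m\IC^{4m}$ & $3m/8$ & $\kappa(v)=-1$, $\kappa(s)=\kappa(s')=(-\ii)^m$
\end{tabular}
\caption{The Tambara--Yamagami factors. Representations are named by their lowest energy spaces.}
\label{tab:TY}
\end{table}

Let $I$ index the Tambara--Yamagami factors of $\tilde G$, and let $Q=\prod_{i\in I}Z(G_i)$. Extend $\kappa$ to $Q$ as the product over the factors, and set
\[
F(a,a')=\frac{\kappa(a+a')}{\kappa(a)\kappa(a')},\qquad
W=\{y\in Q\mid F(y,z)=1\text{ for all }z\in Z\cap Q\}.
\]
The form $F$ is bilinear, non-degenerate and $\pm1$-valued. For a subset $\beta\subset I$, let $x_\beta$ be the projection of $x\in P$ to $Q_\beta=\prod_{i\in\beta}Z(G_i)$. We define $D$ to be the set of those $\beta$ for which
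\begin{align}
F(y_\beta,y')&=1\quad\text{for all }y,y'\in W,\label{eq:D1}\\
q(z_\beta)&=1\quad\text{for all }z\in Z\cap P^\perp.\label{eq:D2}
\end{align}
These are linear equations in $\beta\in\IF_2^I$, so $D$ is a binary linear code.

\begin{thm*}
Let $G$ be a compact connected Lie group and $k$ a positive-definite level. Enlarging factors as in Table~\ref{tab:embeddings} produces a saturated pair $(\hat G,\hat k)$ with $\Rep^kLG\simeq\Rep^{\hat k}L\hat G$. If $(G,k)$ is saturated and has $n$ factors $E_8$ at level 2, there is an exact sequence
\[
0\to\pi_0\DZ^cG_k\times(\IZ/2)^n\to\pi_0(\Rep^kLG)^\times\to D\to0.
\]
\end{thm*}

Theorem~\ref{thm:presentation} solves the extension problem and gives the quadratic form. This determines $(\Rep^kLG)^\times$ as a braided 2-group in all cases. The comparison with the centre then reads as follows.

\begin{thm*}
The functor $\Phi:\DZ^cG_k\to(\Rep^kLG)^\times$ is an equivalence if and only if $(G,k)$ is saturated, $D=0$, and there is no factor $E_8$ at level 2. Otherwise the two sides are not equivalent even as categories.
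\end{thm*}

In particular, $\Phi$ is an equivalence whenever all $k_i\geq5$, and $\SO(3)$ shows that this bound is optimal. If $\pi_1G$ is torsion-free, the only exception is $E_8$ at level 2. For simple groups, Table~\ref{tab:simple} lists all exceptions.

\begin{table}[H]
\centering
\begin{tabular}{l|c|c|c|l}
$G$ & $k$ & $\pi_0\DZ G_k$ & $\pi_0(\Rep^kLG)^\times$ & quadratic form\\ \hline
$\SO(3)$ & 4 & $0$ & $\IZ/3$ & $q(1)=\exp\frac13$\\
$\SO(N)$, $N\geq5$ & 2 & $\IZ/\gcd(2,N)$ & $\IZ/N$ & $q(1)=\exp\frac{N-1}{2N}$\\
$\mathrm{PSO}(8n)$, $n\geq1$ & 2 & $0$ & $\IZ/2n$ & $q(1)=\exp\frac{-1}{4n}$\\
$\Spin(8n)/\langle s\rangle$, $n\geq3$ odd & 2 & $\IZ/2$ & $\IZ/4$ & $q(1)=\exp\frac{3n}4$\\
$\Spin(8n)/\langle s\rangle$, $n\geq2$ even & 2 & $\IZ/2$ & $(\IZ/2)^2$ & $q(x,y)=(-1)^{ny/2}$\\
$\mathrm{PSU}(3)$ & 3 & $0$ & $(\IZ/2)^2$ & $q(x)=-1$ for $x\neq0$\\
$\mathrm{PSp}(4)$ & 1 & $0$ & $\IZ/3$ & $q(1)=\exp\frac23$\\
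$E_8$ & 2 & $0$ & $\IZ/2$ & $q(1)=-1$
\end{tabular}
\caption{The simple groups and levels at which the centre differs from the invertible representations.}
\label{tab:simple}
\end{table}

Weis asks whether some generalised centre of $G_k$ yields the whole of $\Rep^kLG$. We do not settle this open-ended question, but we rule out one natural reading of it. For $\SO(3)$ at level 4, the category $\Rep^kLG$ admits no linear braided functor to the centre of any linear monoidal category whose group of invertible objects is $G$ (Corollary~\ref{cor:nogo}).

\subsection*{Structure}

Section~\ref{sec:setup} recalls local modules and constructs $\Phi$. In Section~\ref{sec:modules} we prove a criterion for a module to be invertible, valid in any unitary braided fusion category. It singles out a class of objects that we call tight. We find the tight representations of simple loop groups in Section~\ref{sec:tight}, and deduce the theorems above in Section~\ref{sec:main}.

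\section{The comparison functor}
\label{sec:setup}

\subsection*{The compact centre}

Identify the character lattice of $T$ with $\Pi^\ast$ using the level. By~\cite[Prop 4.1, Thm 5.3, Lem 5.5]{Wei22},
\[
\pi_0\DZ\tilde G_k=(\mathfrak t\oplus\Pi^\ast)/\Pi\times\prod_iZ(G_i),
\]
with $\Pi$ embedded diagonally. The quadratic form is $q$ on each $Z(G_i)$, and on the first factor it is
\[
[t,y]\mapsto\exp\left(\langle t,y\rangle-\tfrac12\langle t,t\rangle\right)
=\exp\left(\tfrac12\langle y,y\rangle-\tfrac12\langle t-y,t-y\rangle\right).
\]
The coordinates $(t-y,[y])$ thus split $\pi_0\DZ\tilde G_k$ as an orthogonal sum $\mathfrak t\oplus P$. The finite group $Z$ lies in $P$, and a level on $\tilde G$ descends to $G$ exactly when $Z$ is an isotropic subgroup of $P$~\cite[Lem 5.6]{Wei22}. By~\cite[Thm 5.7]{Wei22}, the group $\pi_0\DZ G_k$ is the orthogonal complement of $Z$ in $\mathfrak t\oplus P$, modulo $Z$. This is $\mathfrak t\oplus Z^\perp/Z$, whose maximal compact subgroup is $Z^\perp/Z$.

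\subsection*{Local modules}

Let $\cC$ be a unitary braided fusion category. We suppress associators, and write $c$ for the braiding, $\theta_X$ for the twist and $d_X$ for the dimension. If $X,X'$ are simple, the double braiding acts on a simple summand $X''\subset X\otimes X'$ by $\theta_{X''}/\theta_X\theta_{X'}$, and the trace of $c_{X,X}$ is $\theta_Xd_X$. In particular, an invertible object $a$ has self-braiding $q(a)=\theta_a$. Its double braiding with a simple object $X$ is a scalar $b(a,X)$.

We write the group of invertible objects additively. An isotropic subgroup $Z$ gives a commutative algebra $A=\bigoplus_{z\in Z}z$ with invertible multiplication maps $m_{z,z'}:z\otimes z'\to z+z'$, unique up to isomorphism. We use the following standard facts~\cite{KO02,Mug00}.
\begin{itemize}
\item The $A$-modules form a fusion category, in which $M$ has dimension $\dim M=d_M/|Z|$. A module is invertible if and only if $\dim M=1$.
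\item Induction $\Ind X=A\otimes X$ is a tensor functor, left adjoint to the forgetful functor. The object underlying $M\otimes_A\Ind X$ is $M\otimes X$.
\item A module is \emph{local} if it has trivial double braiding with every $z\in Z$. Local modules form a braided fusion category $\loc_Z\cC$, with twist inherited from $\cC$.
\end{itemize}
A simple module that contains a simple object $X$ is a summand of $\Ind X$. It is therefore local if and only if $b(z,X)=1$ for all $z\in Z$.

Now take $\cC=\Rep^kL\tilde G$. This is the Deligne product of the categories $\Rep^{k_i}LG_i$ and a pointed category with simple objects $\Pi^\ast/\Pi$. Its group of invertible objects is $P$, with twist $q$, except that each factor $E_8$ at level 2 contributes a further $\IZ/2$, whose generator has twist $-1$~\cite{Fuc91,Hen17}. By~\cite{HKL15,CKM17},
\[
\Rep^kLG\simeq\loc_Z\cC.
\]
For $x\in P$, the module $\Ind x$ is invertible. It is local if and only if $x\in Z^\perp$, and it determines $x$ modulo $Z$. So induction embeds $(Z^\perp/Z,q)$ in $\pi_0(\Rep^kLG)^\times$. By~\cite{JS93}, this embedding comes from a fully faithful braided functor $\Phi$.

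\section{Invertible modules}
\label{sec:modules}

In this section $\cC$ is any unitary braided fusion category, and $X$ is a simple object.

\subsection*{The stabiliser form}

Let $S_X$ be the group of invertible objects $a$ with $a\otimes X\cong X$. Choose isomorphisms $l_a:a\otimes X\to X$, and define scalars $F_X(a,a')$ by
\begin{equation}\label{eq:F}
l_a\circ(\id_a\otimes l_{a'})=F_X(a,a')\;l_{a'}\circ(\id_{a'}\otimes l_a)\circ(c_{a,a'}\otimes\id_X).
\end{equation}
They do not depend on the choices. The next two lemmas are the categorical form of fixed point resolution~\cite{FSS96,Mug00}. We include proofs because we need the explicit formulae.

\begin{lem}\label{lem:form}
The function $F_X$ is a bicharacter. For $a,a'\in S_X$ and any invertible object $y$,
\[
b(y,a)=1,\qquad F_X(a,a')F_X(a',a)=1,\qquad F_X(a,a)=b(a,X)=q(a)=\pm1.
\]
\end{lem}
\begin{proof}
We have $b(y,X)=b(y,a\otimes X)=b(y,a)b(y,X)$, so $b(y,a)=1$. In particular $q(a)^2=b(a,a)=1$. Applying~\eqref{eq:F} twice gives the second equation. Setting $a'=a$ gives $F_X(a,a)=q(a)^{-1}$, and $b(a,X)=\theta_X/\theta_a\theta_X$ has the same value. Finally, represent $a+a''$ by $a\otimes a''$, with the isomorphism $l_a\circ(\id\otimes l_{a''})$. The hexagon equation for $c_{a\otimes a'',a'}$ then gives $F_X(a+a'',a')=F_X(a,a')F_X(a'',a')$.
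\end{proof}

For a subgroup $S\subset S_X$, write $S^\circ\subset S_X$ for its orthogonal complement under $F_X$. The radical $R_X=S_X^\circ$ is isotropic, by the last equation of the lemma.

Let $Z$ be an isotropic subgroup with algebra $A$, and put $S=Z\cap S_X$ and $U=S\cap S^\circ$. Define $\varepsilon_X:S\times S\to\IC^\times$ by
\begin{equation}\label{eq:eps}
l_{z+z'}\circ(m_{z,z'}\otimes\id_X)=\varepsilon_X(z,z')\;l_z\circ(\id_z\otimes l_{z'}).
\end{equation}
We denote the action maps of a module $M$ by $\mu_z:z\otimes M\to M$.

\begin{lem}\label{lem:clifford}
The function $\varepsilon_X$ is a 2-cocycle with $\varepsilon_X(z',z)/\varepsilon_X(z,z')=F_X(z,z')$. The simple modules containing $X$ are indexed by the functions $\chi:U\to\IC^\times$ with
\[
\chi(u)\chi(u')=\varepsilon_X(u,u')\chi(u+u').
\]
The module $M=M(X,\chi)$ has dimension $d_X/\sqrt{|S||U|}$, and every morphism $f:X\to M$ satisfies
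\begin{equation}\label{eq:chi}
\mu_u\circ(\id_u\otimes f)=\chi(u)\,f\circ l_u\qquad(u\in U).
\end{equation}
\end{lem}
\begin{proof}
Associativity of $A$ gives the cocycle equation. Commutativity of $A$ and~\eqref{eq:F} give the commutator. The algebra $\End_A(\Ind X)=\bigoplus_{z\in S}\Hom(X,z\otimes X)$ has basis $l_z^{-1}$. These elements act on $\Hom_A(\Ind X,M)=\Hom(X,M)$ by
\[
\pi(z)f=\mu_z\circ(\id_z\otimes f)\circ l_z^{-1},
\]
and~\eqref{eq:eps} gives $\pi(z)\pi(z')=\varepsilon_X(z,z')\pi(z+z')$. So $M\mapsto\Hom(X,M)$ is a bijection from the simple summands of $\Ind X$ to the simple modules of the twisted group algebra of $S$. The centre of this algebra is spanned by $U$. Its simple modules are indexed by their central characters $\chi$, and all have dimension $\sqrt{|S|/|U|}$.

Each $\mu_z$ is an isomorphism. Hence $M$ contains each of the $|Z|/|S|$ objects in the orbit of $X$ with the same multiplicity $\sqrt{|S|/|U|}$, and it contains no others. This gives the dimension.
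\end{proof}

\subsection*{Tight objects}

\begin{lem}\label{lem:bound}
We have $d_X^2\geq|S_X||R_X|$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:clifford} with $Z=R_X$. It gives a module $M$ with underlying object $X$ and dimension $d_X/|R_X|$. This module is local by Lemma~\ref{lem:form}. We may take $l_r=\mu_r$ for $r\in R_X$.

For $a\in S_X$, the module $\Ind a\otimes_AM$ is the object $a\otimes X$, on which $r$ acts by $(\id_a\otimes l_r)\circ(c_{r,a}\otimes\id_X)$. Since $F_X(r,a)=1$, equation~\eqref{eq:F} says that $l_a$ is an isomorphism from this module to $M$. Therefore
\begin{equation}\label{eq:MM}
\bigoplus_{a\in S_X/R_X}\Ind a\ \subset\ M^\ast\otimes_AM.
\end{equation}
Taking dimensions gives $|S_X|/|R_X|\leq d_X^2/|R_X|^2$.
\end{proof}

\begin{defn}
A simple object $X$ is \emph{tight} if $d_X^2=|S_X||R_X|$.
\end{defn}

In a Deligne product, $d_X$, $S_X$, $F_X$ and $R_X$ are all products over the factors. By Lemma~\ref{lem:bound}, an external product is thus tight if and only if each of its factors is. This is what reduces our problem to simple groups, even when $Z$ is not a product.

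\begin{prop}\label{prop:criterion}
Let $Z$ be isotropic and $S=Z\cap S_X$. A simple module containing $X$ is invertible if and only if $X$ is tight and $S^\circ\subset S$. In that case $R_X\subset Z$.
\end{prop}
\begin{proof}
The form $F_X$ pairs $S/(S\cap R_X)$ perfectly with $S_X/S^\circ$, so $|S||S^\circ|=|S_X||S\cap R_X|$. Lemma~\ref{lem:clifford} now gives
\[
(\dim M)^2=\frac{d_X^2}{|S_X||R_X|}\cdot[R_X:S\cap R_X]\cdot[S^\circ:S\cap S^\circ].
\]
All three factors are at least 1. Since $R_X\subset S^\circ$, the second equals 1 whenever the third does.
\end{proof}

We will recognise tight objects by the following property.

\begin{lem}\label{lem:scalar}
Let $X$ be tight. Let $Y$ be a simple object with $S_X\cap S_Y=0$ and $b(r,Y)=1$ for all $r\in R_X$. Then the double braiding on $X\otimes Y$ is a scalar.
\end{lem}
\begin{proof}
Take $A$ and $M$ as in the proof of Lemma~\ref{lem:bound}. Tightness makes~\eqref{eq:MM} an equality, so
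\[
\End_A(M\otimes_A\Ind Y)\cong\bigoplus_{a\in S_X/R_X}\Hom_A(\Ind(a\otimes Y),\Ind Y)\cong\bigoplus_{a\in S_X}\Hom(a\otimes Y,Y)=\IC.
\]
Thus $M\otimes_A\Ind Y$ is a simple local module, and its twist is a scalar. Its underlying object is $X\otimes Y$, so all summands of $X\otimes Y$ have the same twist.
\end{proof}

\section{The tight representations of simple loop groups}
\label{sec:tight}

In this section $G$ is simple and simply-connected, of rank $r$, and $\cC=\Rep^kLG$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, numbered as in Bourbaki, and let $\alpha_0$ be the lowest root. Choose a root vector $e_\alpha$ for each root $\alpha$, and put $e_i=e_{\alpha_i}$. We normalise the inner product $(\cdot,\cdot)$ so that long roots have square length 2, and set $\ell=k+h^\vee$, where $h^\vee$ is the dual Coxeter number.

The simple objects of $\cC$ are the weights $\lambda$ whose \emph{labels}
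\[
\lambda_0=k+(\lambda,\alpha_0^\vee),\qquad\lambda_i=(\lambda,\alpha_i^\vee)\quad(1\leq i\leq r)
\]
are non-negative integers. We write $\lambda=\sum_i\lambda_i\Lambda_i$. The twist is $\exp h_\lambda$, where $h_\lambda=(\lambda,\lambda+2\rho)/2\ell$.

The centre $Z(G)$ acts on labels by symmetries of the affine Dynkin diagram. It acts freely on the orbit of the node $0$, whose members are called \emph{special}, and the corresponding invertible objects are the $k\Lambda_j$ with $j$ special. They have trivial double braiding with all weights in the root lattice. For $k\geq2$, the highest root is a simple object $\ad$, with $h_{\ad}=h^\vee/\ell$.

\subsection*{Fusion with the adjoint representation}

We use the following description of the fusion rules, conjectured by Walton.

\begin{thm}[\cite{FF08}]\label{thm:FF}
Let $\lambda,\mu,\nu$ be simple objects of $\cC$. The multiplicity of $\nu$ in $\lambda\otimes\mu$ is the dimension of the space of vectors $\xi$ of weight $\nu-\lambda$, in the irreducible $G$-module of highest weight $\mu$, such that $e_i^{\lambda_i+1}\xi=0$ for $i=0,\dots,r$.
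\end{thm}

The condition at $i=0$ is usually written $e_{-\alpha_0}^{\nu_0+1}\xi=0$. The two forms are equivalent by the representation theory of $\mathfrak{sl}_2$.

\begin{lem}\label{lem:adjoint}
Suppose that $Z(G)\neq0$ and $k\geq2$, and let $\lambda$ be a non-invertible simple object.
\begin{enumerate}
\item If at least two labels of $\lambda$ are non-zero, then $\lambda\subset\lambda\otimes\ad$. The double braiding on $\lambda\otimes\ad$ has the eigenvalue $\exp(-h^\vee/\ell)$.
\item If $\lambda=m\Lambda_j$, delete the node $j$ from the affine Dynkin diagram, and let $\Gamma$ be the component of the node $0$. The double braiding has the eigenvalue $\exp((h_\Gamma^\vee-h^\vee)/\ell)$.
\end{enumerate}
Neither eigenvalue equals 1.
\end{lem}
\begin{proof}
(1) Apply Theorem~\ref{thm:FF} with $\nu=\lambda$, so that $\xi$ lies in the Cartan subalgebra. The condition at $i$ is empty if $\lambda_i>0$, and reads $\alpha_i(\xi)=0$ otherwise. These are at most $r-1$ linear conditions, so there is a non-zero solution. The eigenvalue on this summand is $\exp(-h_{\ad})$.

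(2) The node $j$ is not special, because $\lambda$ is not invertible. By Borel--de Siebenthal theory, the $\alpha_i$ with $i\neq j$ are a base of a closed root subsystem which does not contain $\alpha_j$. Let $\gamma$ be the highest root of its component $\Gamma$. It is long, since $\alpha_0$ is. For $i\neq j$ we have $(\gamma,\alpha_i^\vee)\geq0$ and $[e_i,e_\gamma]=0$.

Put $p=-(\gamma,\alpha_j^\vee)\geq0$. If $\alpha_j$ is long, then $p\leq1$. If it is short, then $G$ has type $B$ or $C$, so that $p\leq2$ and $m=k\geq2$. In both cases $p\leq m$, so $\nu=\lambda+\gamma$ has non-negative labels. The weight $\gamma+(p+1)\alpha_j$ is longer than $\gamma$, so $e_j^{m+1}$ kills $e_\gamma$. Taking $\xi=e_\gamma$ in Theorem~\ref{thm:FF} shows that $\nu\subset\lambda\otimes\ad$.

For $i\in\Gamma$ we have $(\lambda+\rho,\alpha_i^\vee)\equiv1\bmod\ell$. The coroot $\gamma^\vee=\gamma$ is a sum of $h_\Gamma^\vee-1$ of these $\alpha_i^\vee$, counted with multiplicity. Hence
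\[
\ell(h_\nu-h_\lambda)=(\lambda+\rho,\gamma)+1\equiv h_\Gamma^\vee\mod\ell,
\]
which gives the eigenvalue.

For the last claim it suffices that $0<h_\Gamma^\vee<h^\vee<\ell$. In types $B$ and $D$ we have $h_\Gamma^\vee=2j-2$, and in type $C$ we have $h_\Gamma^\vee=j+1$. In types $E_6$ and $E_7$ it is at most $6$ and $10$ respectively. In each case it is less than $h^\vee$.
\end{proof}

\subsection*{The classification}

\begin{prop}\label{prop:tight}
Let $(G,k)\neq(E_8,2)$, and let $X\in\Rep^kLG$ be tight and not invertible. Then one of the following holds.
\begin{enumerate}
\item The pair $(G,k)$ occurs in Table~\ref{tab:embeddings}, and $R_X$ is a kernel $K$ listed there.
\item The pair $(G,k)$ occurs in Table~\ref{tab:TY}, and $X$ is the object $\sigma$ listed there.
\end{enumerate}
Each $\sigma$ in Table~\ref{tab:TY} is tight, with $S_\sigma=Z(G)$, $R_\sigma=0$ and $\sigma\otimes\sigma=\bigoplus_{a\in Z(G)}a$.
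\end{prop}
\begin{proof}
The invertible objects form the group $Z(G)$, and tightness gives $1<d_X\leq|S_X|$. So $X$ is fixed by a non-zero element of $Z(G)$. We first treat the cases in which $\ad$ is missing or is itself fixed by such an element.

\emph{Level 1.} In the simply-laced types all simple objects are invertible. In type $B$ the only other simple object is the spinor, of dimension $\sqrt2$. In type $C_r$ with $r\geq3$, the fusion rules are those of $\SU(2)$ at level $r$. The only possible fixed point is $\Lambda_{r/2}$, of dimension $1/\sin\frac\pi{r+2}$. The bound $d_X\leq2$ forces $r=4$ and $d_X=2$, so $R_X=Z(G)$.

\emph{$\SU(2)$ at level 4 and $\SU(3)$ at level 3.} The only fixed point is $\ad$, of dimension $|Z(G)|$. Tightness gives $R_X=Z(G)$.

\emph{$\Spin(N)$ at level 2, for $N\geq5$.} The non-invertible simple objects are of two kinds~\cite[Sect 3]{NR11}. The exterior powers $Y_j=\bigwedge^j\IC^N$, for $1\leq j<N/2$, have dimension 2. The spinors have dimension $\sqrt N$ for odd $N$ and $\sqrt{N/2}$ for even $N$. The element $v$ fixes each $Y_j$ and no spinor. For even $N$, the two other non-zero central elements send $Y_j$ to $Y_{N/2-j}$.

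If $X=Y_j$ with $j\neq N/4$, then $S_X=\langle v\rangle$, and tightness gives $R_X=\langle v\rangle$. If $j=N/4$, then $X=\sigma$. If $X$ is a spinor, then $S_X$ is non-zero and misses $v$, so $4\mid N$ and $|S_X|=2$. Now $d_X\leq2$ forces $N=8$ and $|R_X|=2$, which is case (1) by triality.

\emph{All other cases.} Here $k\geq2$, and we claim that $S_{\ad}=0$. At level 2 only the types $A_r$ ($r\neq3$), $C_r$ ($r\geq3$), $E_6$ and $E_7$ remain, and in these the centre moves $\ad$ freely. At level $k\geq3$, the non-zero labels of $\ad$ sit at the node $0$ and its neighbours. A non-zero element of $S_{\ad}$ would move $0$ to a neighbouring special node, which exists only in type $A$. In type $A$ the labels of $\ad$ are invariant under a non-trivial rotation only for $\SU(2)$ at level 4 and $\SU(3)$ at level 3. This proves the claim.

By Lemma~\ref{lem:scalar}, the double braiding of $X$ with $\ad$ is a scalar $\zeta$. Its double braiding with any summand of $\ad\otimes\ad$ is then $\zeta^2$. The unit is such a summand, and $\zeta\neq1$ by Lemma~\ref{lem:adjoint}, so $\zeta=-1$. It follows that $\ad$ is not a summand of $\ad\otimes\ad$. By Lemma~\ref{lem:adjoint}(1), the object $\ad$ has only one non-zero label, so $k=2$.

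If $X$ has two non-zero labels, then $h^\vee/(h^\vee+2)=1/2$. Hence $G=\SU(2)$ and $X=\sigma$. Otherwise $X=m\Lambda_j$ for a node $j$ fixed by $S_X$. At level 2 this leaves $2\Lambda_{r/2}$ in type $C_r$ and $\Lambda_2$ in type $E_7$. The first is excluded, because $(h^\vee-h_\Gamma^\vee)/\ell=r/(2r+6)\neq1/2$. The second is $\sigma$, which has dimension $\sqrt2$ by the quantum Weyl formula.

Finally, each $\sigma$ in Table~\ref{tab:TY} is self-dual and fixed by $Z(G)$, and satisfies $d_\sigma^2=|Z(G)|$. This gives the fusion rule. Lemma~\ref{lem:bound} gives $R_\sigma=0$, so $\sigma$ is tight.
\end{proof}

Braidings on Tambara--Yamagami categories are governed by quadratic forms~\cite{Sie00}. In our examples the form is $\kappa$.

\begin{lem}\label{lem:kappa}
For each entry of Table~\ref{tab:TY} we have $F_\sigma=F$. Moreover, $c_{\sigma,\sigma}$ acts on the summand $a\subset\sigma\otimes\sigma$ by $c_0\kappa(a)$, where $c_0$ does not depend on $a$.
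\end{lem}
\begin{proof}
Both $F_\sigma$ and $F$ are non-degenerate symmetric forms on $\IZ/2$ or $(\IZ/2)^2$. Such a form is determined by its diagonal. Both have diagonal $q$: for $F_\sigma$ this is Lemma~\ref{lem:form}, and for $F$ it follows from the table. Indeed $q(v)=-1$ in the first three rows, while $q(v)=1$ and $q(s)=q(s')=(-1)^m$ in the last.

Write $c_0t_a$ for the eigenvalue on $a$, with $t_0=1$, and put $\theta=\theta_\sigma$. The formulae for the double braiding and the trace give
\[
c_0^2=\theta^{-2},\qquad t_a^2=q(a),\qquad c_0\sum_at_a=\theta\,d_\sigma.
\]
In the first three rows $t_v^2=-1$, and squaring the last equation gives $t_v=\theta^4=\kappa(v)$.

In the last row, the two-point block of $\sigma$ is $B(\xi,\xi')(z-z')^{-2h_\sigma}$, where $B$ is the invariant form on $\bigwedge^m\IC^{4m}$. As $B$ is symmetric, $c_0=\theta^{-1}$. Conjugation by a reflection fixes $\sigma$ and exchanges $s$ with $s'$, so $t_s=t_{s'}$. The trace equation becomes $1+t_v+2t_s=2\theta^2=2(-\ii)^m$. Since $t_v=\pm1$ and $t_s=\pm(-\ii)^m$, its only solution is $t_v=-1$, $t_s=(-\ii)^m$.
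\end{proof}

\section{The invertible representations of loop groups}
\label{sec:main}

We return to an arbitrary compact connected group $G=\tilde G/Z$, with $\cC=\Rep^kL\tilde G$ and the notation of the introduction.

\subsection*{Enlarging the group}

\begin{prop}\label{prop:enlarge}
There is a saturated pair $(\hat G,\hat k)$, with $G\subset\hat G$, and a braided equivalence $\Rep^kLG\simeq\Rep^{\hat k}L\hat G$. If $(G,k)$ is not saturated, then $|\pi_0\DZ^cG_k|<|\pi_0\DZ^c\hat G_{\hat k}|$.
\end{prop}
\begin{proof}
Suppose that $Z$ contains the kernel $K$ of a map $G_i\to\hat G_i$ from Table~\ref{tab:embeddings}. Let $\tilde G'$ be obtained from $\tilde G$ by replacing $G_i$ with $\hat G_i$ at level 1. The map $\phi:\tilde G\to\tilde G'$ has kernel $K$, sends $P$ into the corresponding group $P'$, and preserves $q$. So $Z'=\phi(Z)$ is isotropic, and $G$ embeds in $G'=\tilde G'/Z'$, which carries a level $k'$.

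The maps in Table~\ref{tab:embeddings} are conformal embeddings~\cite{SW86}. Thus $V_{\hat G_i,1}$ is a commutative algebra in $\Rep^{k_i}LG_i$, with local modules $\Rep^1L\hat G_i$. This algebra contains each non-zero element of $K$, because their lowest energy spaces occur in the Lie algebra of $\hat G_i$:
\[
\mathfrak{sl}_N=\mathfrak{so}_N\oplus\mathrm{Sym}^2_0\IC^N,\qquad
\mathfrak{so}_8=\mathfrak{sl}_3\oplus\mathbf{10}\oplus\overline{\mathbf{10}},\qquad
\mathfrak e_6=\mathfrak{sp}_8\oplus\mathbf{42}.
\]
The square of its dimension is the ratio of the global dimensions of the two categories~\cite{KO02}. This ratio is $4N/N$, $36/4$ and $12/3$ respectively, and so equals $|K|^2$. Hence the algebra is $\bigoplus_{z\in K}z$, and $\loc_K\Rep^{k_i}LG_i\simeq\Rep^1L\hat G_i$.

Under this equivalence, induction and $\phi$ both embed $Z(G_i)/K$ in $Z(\hat G_i)$. The two embeddings agree: either the source is trivial, or it has order two and the target is cyclic. Local modules can be taken in stages~\cite[Sect 3.6]{DMNO13}, so
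\[
\loc_Z\cC\simeq\loc_{Z/K}(\loc_K\cC)\simeq\loc_{Z'}\Rep^{k'}L\tilde G'\simeq\Rep^{k'}LG'.
\]

The map $\phi$ embeds $Z^\perp/Z$ in $Z'^\perp/Z'$. If $\hat G_i=\SU(N)$ with $N$ even, so that $N\geq6$, let $y=2\in\IZ/N$. Otherwise let $y$ be any non-zero element of $Z(\hat G_i)$. Then $y$ is orthogonal to $\phi(P)$ and does not lie in it, so the embedding is not surjective.

The new factor occurs in neither Table~\ref{tab:embeddings} nor Table~\ref{tab:TY}. Repeating the construction therefore ends with a saturated pair.
\end{proof}

\subsection*{Saturated pairs}

A factor $E_8$ has trivial centre, so it is a direct factor of $G$ and affects neither $\DZ^cG_k$ nor $D$. At level 2 it adds to $\pi_0(\Rep^kLG)^\times$ an orthogonal summand $\IZ/2$ with $q(1)=-1$. \emph{In this subsection we assume that $(G,k)$ is saturated and has no factor $E_8$ at level 2.}

Write $P=P_0\times Q$, where $P_0$ collects the torus and the factors outside $I$. By Lemma~\ref{lem:form} we have $Q\subset P^\perp$, and $q$ is a $\pm1$-valued character on $Q$. For $\beta\subset I$, let $\sigma_\beta$ be the product of the $\sigma_i$ with $i\in\beta$. Its twist is $\theta_\beta=\exp\sum_{i\in\beta}h_i$. Let $W_\beta$ be the projection of $W$ to $Q_\beta$.

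\begin{thm}\label{thm:sequence}
Every invertible local module is a sum of objects $x\otimes\sigma_\beta$, with $x\in P$ and a single $\beta\subset I$. Assigning $\beta$ to the module gives an exact sequence
\[
0\to Z^\perp/Z\xrightarrow{\ \Phi\ }\pi_0(\Rep^kLG)^\times\to D\to0.
\]
\end{thm}
\begin{proof}
Let $X$ be a simple summand of an invertible local module $M$. By Proposition~\ref{prop:criterion}, each factor $X_i$ of $X$ is tight, and $R_{X_i}\subset Z$. Saturation excludes the first case of Proposition~\ref{prop:tight}, so $X=x\otimes\sigma_\beta$. The other summands of $M$ lie in the $Z$-orbit of $X$ and have the same $\beta$. The fusion rule for $\sigma_i$ shows that $M\mapsto\beta$ is a homomorphism to $\IF_2^I$. Its kernel consists of the modules $\Ind x$ with $x\in Z^\perp$.

To find the image, take any $X=x\otimes\sigma_\beta$. It is tight, with $S_X=Q_\beta$ and $F_X=F$. An element of $Q_\beta$ is $F$-orthogonal to $W_\beta$ exactly when it is $F$-orthogonal to $W$, that is, when it lies in $S=Z\cap Q_\beta$. Hence
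\begin{equation}\label{eq:Wbeta}
S^\circ=W_\beta,\qquad W_\beta^\circ=S.
\end{equation}
So the condition $S^\circ\subset S$ of Proposition~\ref{prop:criterion} is~\eqref{eq:D1}.

By Lemma~\ref{lem:form}, for $y\in P$ we have
\begin{equation}\label{eq:monodromy}
b(y,X)=b(y,x)\,q(y_\beta).
\end{equation}
The simple modules containing $X$ are thus local if and only if $b(z,x)=q(z_\beta)$ for all $z\in Z$. The characters of $Z$ of the form $b(\cdot,x)$ are those that are trivial on $Z\cap P^\perp$. So a suitable $x$ exists if and only if~\eqref{eq:D2} holds.
\end{proof}

Together with Proposition~\ref{prop:enlarge}, this proves the first theorem of the introduction. We now determine the extension and the braiding.

Let $w_i\in Z(G_i)$ be $v$ in the first three rows of Table~\ref{tab:TY}, and $mv$ in the last. Put $w_\beta=\sum_{i\in\beta}w_i$. The table gives
\begin{equation}\label{eq:wu}
F(w_\beta,a)=q(a_\beta)\quad(a\in Q),\qquad\kappa(w_\beta)=\theta_\beta^4.
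\end{equation}
If $\beta\in D$, then $w_\beta\in W$, by~\eqref{eq:D2} applied to $z\in Z\cap Q$. Hence $w_{\beta\cap\beta'}\in W_\beta\cap W_{\beta'}$ for all $\beta,\beta'\in D$.

The form $F$ is alternating on $Z\cap Q$. Choose a $\pm1$-valued bicharacter $\varepsilon$ on this group with $\varepsilon(z,z')\varepsilon(z',z)=F(z,z')$, for instance the upper triangular half of $F$ in some basis. For each $\beta$ in a basis of $D$, choose
\begin{itemize}
\item $x(\beta)\in P_0$ with $b(z,x(\beta))=q(z_\beta)$ for all $z\in Z$;
\item $a(\beta)\in Q_\beta$ with $F(a(\beta),u)=\kappa(u)$ for all $u\in W_\beta$;
\item $\chi_\beta:W_\beta\to U(1)$ with $\chi_\beta(u)\chi_\beta(u')=\varepsilon(u,u')\chi_\beta(u+u')$.
\end{itemize}
The first exists by~\eqref{eq:D2} and $Q\subset P^\perp$. The other two exist because $F$ is trivial on $W_\beta$ by~\eqref{eq:D1}, so that $\kappa$ is a character and $\varepsilon$ is symmetric there.

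\begin{thm}\label{thm:presentation}
The abelian group $\pi_0(\Rep^kLG)^\times$ is obtained from $Z^\perp/Z$ by adjoining a generator $M_\beta$ for each $\beta$ in the basis of $D$, subject to the relations
\[
2M_\beta=2x(\beta)+a(\beta).
\]
Its quadratic form extends $q$. For $y\in Z^\perp$ and $\gamma=\beta\cap\beta'$, it satisfies
\begin{align*}
q(M_\beta)&=q(x(\beta))\,\theta_\beta,\\
b(y,M_\beta)&=b(y,x(\beta))\,q(y_\beta),\\
b(M_\beta,M_{\beta'})&=b(x(\beta),x(\beta'))\;\theta_\gamma^2\;\chi_\beta(w_\gamma)/\chi_{\beta'}(w_\gamma).
\end{align*}
\end{thm}
\begin{proof}
For each $i\in I$ and $a\in Z(G_i)$, fix an isomorphism $l_a:a\otimes\sigma_i\to\sigma_i$, with $l_0=\id$. We use external products of these for all objects $x\otimes\sigma_\beta$ with $x\in P_0$. The cocycle~\eqref{eq:eps} of each such object is then the restriction of the cocycle $\varepsilon_{\sigma_I}$ on $Z\cap Q$. By Lemmas~\ref{lem:clifford} and~\ref{lem:kappa}, the latter has the same commutator as $\varepsilon$, so the two differ by a coboundary. After rescaling the inclusions of the summands of $A$, we may assume that they are equal.

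Put $X_\beta=x(\beta)\otimes\sigma_\beta$. For this object $U=W_\beta$, by~\eqref{eq:Wbeta}. The module $M_\beta=M(X_\beta,\chi_\beta)$ is invertible and local, and lies over $\beta$. Its twist is that of $X_\beta$, and its double braiding with $\Ind y$ is given by~\eqref{eq:monodromy}. This proves the first two formulae for the quadratic form.

To compute products, abbreviate $X=X_\beta$, $X'=X_{\beta'}$, and likewise for $M$, $x$ and $\chi$. We have
\[
X\otimes X'=\bigoplus_{a\in Q_\gamma}(x+x'+a)\otimes\sigma_{\beta+\beta'}.
\]
We claim that $M\otimes_AM'$ contains a summand whose index $a$ satisfies
\begin{equation}\label{eq:product}
F(a,u)=\kappa(u)\,\chi(u)/\chi'(u)\qquad\text{for all }u\in W_\beta\cap W_{\beta'}.
\end{equation}

Choose non-zero maps $X\to M$ and $X'\to M'$, and let $g:X\otimes X'\to M\otimes_AM'$ be their product. It is adjoint to a surjection $\Ind X\otimes_A\Ind X'\to M\otimes_AM'$, so it is non-zero. The actions of $u$ through $M$ and through $M'$ agree on $M\otimes_AM'$. By~\eqref{eq:chi}, this says
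\[
g\circ T_u=\frac{\chi(u)}{\chi'(u)}\,g,\qquad\text{where}\quad
T_u=(\id_X\otimes l_u)\circ(c_{u,X}\otimes\id_{X'})\circ(l_u\otimes\id_{X'})^{-1}.
\]
Since $u\in Q_\gamma$, the operator $T_u$ is an external product, and is the identity in the factors outside $\gamma$. Consider one factor in $\gamma$, and drop its index. Naturality of the braiding and the hexagon equation give
\[
c_{\sigma,\sigma}\circ(l_u\otimes\id_\sigma)=T_u\circ(l_u\otimes\id_\sigma)\circ(\id_u\otimes c_{\sigma,\sigma}).
\]
The map $l_u\otimes\id_\sigma$ carries $u\otimes(a+u)$ isomorphically onto the summand $a$ of $\sigma\otimes\sigma$. By Lemma~\ref{lem:kappa}, the operator $T_u$ therefore acts on this summand by
\[
\kappa(a)/\kappa(a+u)=F(a,u)/\kappa(u).
\]
Multiplying over $\gamma$ gives the same formula for $X\otimes X'$. Any summand on which $g$ is non-zero thus satisfies~\eqref{eq:product}, which proves the claim.

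For $\beta=\beta'$, equations~\eqref{eq:product} and~\eqref{eq:Wbeta} show that $a-a(\beta)\in Z$. Hence $M\otimes_AM\cong\Ind(2x+a(\beta))$, which is the stated relation. By Theorem~\ref{thm:sequence} there are no further relations.

In general, the twist of $M\otimes_AM'$ is that of the summand we have found:
\[
q(x+x')\,q(a)\,\theta_{\beta+\beta'}=q(x+x')\,q(a)\,\theta_\beta\theta_{\beta'}\theta_\gamma^{-2}.
\]
Take $u=w_\gamma$ in~\eqref{eq:product}. By~\eqref{eq:wu}, this gives $q(a)=\theta_\gamma^4\,\chi(w_\gamma)/\chi'(w_\gamma)$. Dividing the twist by $q(M)q(M')$ yields the last formula.
\end{proof}

\begin{example}
Let $G=\SU(2)^n/Z$, with all factors at level 2. Then $P=Q=\IF_2^n$, the form $b$ is trivial, and $Z$ may be any code whose words have even weight. The centre has $\pi_0\DZ G_k=\IF_2^n/Z$. The group $W$ is the dual code of $Z$, and
\[
D=\Big\{\beta\in W\ \Big|\ \sum_i\beta_iy_iy_i'=0\text{ for all }y,y'\in W\Big\}.
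\]
For $\SO(4)$ we have $Z=W=D=\{00,11\}$ and $\kappa(11)=-1$. The invertible representations form $\IZ/4$ with $q(1)=\exp\frac38$, while the centre has order two.

Now let $n=2^r$ with $r\geq4$, and let $W$ be the Reed--Muller code of affine functions on $\IF_2^r$. A product of three affine functions has even weight, so $D=W$. The centre has order $2^{r+1}$, and there are $4^{r+1}$ invertible representations. Every non-zero word of $Z$ has weight at least 4, so $V_{G,k}$ has no currents beyond the Lie algebra of $G$. The discrepancy here is thus not due to a conformal embedding of $G$ in a larger group.
\end{example}

\subsection*{Comparison to the centre}

\begin{thm}\label{thm:comparison}
Let $G$ be compact connected and $k$ positive-definite. The functor $\Phi$ is an equivalence if and only if $(G,k)$ is saturated, $D=0$, and there is no factor $E_8$ at level 2. Otherwise $|\pi_0\DZ^cG_k|<|\pi_0(\Rep^kLG)^\times|$.
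\end{thm}
\begin{proof}
If $(G,k)$ is not saturated, Proposition~\ref{prop:enlarge} gives
\[
|\pi_0\DZ^cG_k|<|\pi_0\DZ^c\hat G_{\hat k}|\leq|\pi_0(\Rep^kLG)^\times|.
\]
If it is saturated and has $n$ factors $E_8$ at level 2, then the image of $\Phi$ has index $2^n|D|$, by Theorem~\ref{thm:sequence}.
\end{proof}

\begin{cor}
The functor $\Phi$ is an equivalence if all $k_i\geq5$. It is also an equivalence if $\pi_1G$ is torsion-free and there is no factor $E_8$ at level 2. For simple $G$, it fails to be one exactly in the cases of Table~\ref{tab:simple}.
\end{cor}
\begin{proof}
No level above 4 occurs in Tables~\ref{tab:embeddings} and~\ref{tab:TY}. If $\pi_1G$ is torsion-free, then $Z$ meets $\prod_iG_i$ trivially. The pair is then saturated and $W=Q$, so~\eqref{eq:D1} forces $D=0$.

Let $G$ be simple and not saturated. The kernel $K$ is the whole centre of $\tilde G$, except for $\Spin(N)$ with $N$ even. In that case $Z$ is either $K$ or the whole centre. The latter is isotropic only if $8\mid N$, since $q$ takes the value $\exp\frac N8$ outside $\langle v\rangle$. This gives the rows $\SO$, $\mathrm{PSO}$, $\mathrm{PSU}$ and $\mathrm{PSp}$. The group $\hat G$ is $\SU(N)$, $\SU(N)/\{\pm1\}$, $\Spin(8)$ or $E_6$ at level 1, and the table lists the centre of its String 2-group.

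Let $G$ be simple and saturated, with $D\neq0$. By~\eqref{eq:D1} we have $W\subset Z$, so $Z\neq0$. The first three rows of Table~\ref{tab:TY} have no non-zero isotropic subgroup. In the last row, saturation and isotropy leave only $Z=\langle s\rangle$ or $\langle s'\rangle$, with $m=2n\geq4$. These give isomorphic groups, and both have $D=\IF_2$. Since $\kappa(s)=(-1)^n$ and $F(v,s)=-1$, Theorem~\ref{thm:presentation} gives $2M=nv$, with $q(M)=\exp\frac{3n}4$ and $q(v)=b(v,M)=1$. These are the two rows $\Spin(8n)/\langle s\rangle$. The remaining row is $E_8$ at level 2.
\end{proof}

We end with the consequence for generalised centres. Its hypothesis holds if the invertible objects of $\mathbf T$ form the group $\SO(3)$. It also allows $\SO(3)\times\IZ/2$ and $\SO(3)\times\IZ$, as in a graded setting, and it asks for no smoothness of half-braidings.

\begin{cor}\label{cor:nogo}
Let $\mathbf T$ be a non-zero $\IC$-linear monoidal category whose group of isomorphism classes of invertible objects has no central element of order 3. Then there is no linear braided monoidal functor from $\Rep^4L\SO(3)$ to the Drinfel'd centre of $\mathbf T$.
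\end{cor}
\begin{proof}
By Table~\ref{tab:simple}, the source has an invertible object of order 3 with self-braiding $\exp\frac13$. Let $(X,\eta)$ be its image, where $\eta$ is the half-braiding. The class of $X$ is central of order dividing 3, so we may assume $X=\mathbf 1$. The self-braiding of $(X,\eta)$ is then $\eta(\mathbf 1)$, which is the identity by the hexagon equation. This is a contradiction.
\end{proof}

\end{document}
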